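\documentclass{amsart}

\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\VV{{\mathcal V}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbE{\mathbb{E}}
\def\FT{\mathbb{F}}
\def\1{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\def\phi{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Extensions of positive definite functions]{Extensions of tempered positive definite functions on groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable group act by arbitrary homeomorphisms on a real tree, and let $\Sigma$ be the set of elements that do not move a given subtree off itself. We prove that an operator-valued positive definite function on $\Sigma$ extends to the whole group as soon as it is a limit of finitely supported ones. This contains the theorem of Bakonyi and Timotin for balls in free groups. On free groups it applies to all square summable functions on these, usually infinite, sets. For actions on the line and for balls we also determine when an extension can be weakly contained in the regular representation. A factorization theorem for noncommutative polynomials is obtained along the way.
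\end{abstract}

\maketitle

\section{Introduction}

Positive definite functions on a group are the diagonal coefficients of its unitary representations. When a function is known only on a symmetric subset $\Sigma$, positivity can still be tested on the finite sets $C$ with $C^{-1}C\subset\Sigma$, and one asks whether passing these tests is enough for the function to come from a representation. Krein~\cite{K} showed that this is so for continuous functions on an interval of $\bbR$, and Bakonyi~\cite{B} treated intervals in ordered abelian groups. For squares in $\bbZ^2$ the answer is in general negative~\cite{Ru}.

Bakonyi and Timotin~\cite{BT1} proved that on a free group every positive definite function defined on the words of length at most $n$ can be extended. Other finite subsets of free groups are considered by Ozawa~\cite{O}, and free products with finite factors by Jindal, Klep, Levenson and McCullough~\cite{JKLM}; see~\cite{KLTS} for a recent account in terms of operator systems. In another direction, it is shown in~\cite{BT2} (see also~\cite{LLT}) that on an \emph{amenable} group extension is possible from every set, finite or not, whose Cayley graph is chordal. For infinite subsets of nonamenable groups both methods meet an obstacle. The argument of~\cite{BT2} needs an invariant mean. That of~\cite{BT1} adjoins one pair $\{s,s^{-1}\}$ at a time, and for an interval in a densely ordered group there need not be a next pair to adjoin.

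We consider here the sets
\[
\Sigma=\{s\in G: sZ\cap Z\ne\emptyset\},
\]
where $G$ is any countable group acting on a real tree and $Z$ is any subtree. The action is by arbitrary homeomorphisms: no metric, measure or smooth structure is supposed to be preserved. Balls in free groups and in free products are of this form, and so are the difference sets of intervals in left ordered groups. Our main result, Theorem~\ref{th:main}, says that \emph{every tempered positive definite function on such a set extends to $G$}. Here ``tempered'' means a pointwise limit of finitely supported positive definite functions on $\Sigma$. This is no restriction if $\Sigma$ is finite or $G$ is amenable. It holds for all summable functions and, on free groups, for all functions that belong to $\ell^p$ for every $p>2$.

As in~\cite{Ru}, we work with the dual problem, which concerns sums of squares. For finite matrices the relevant fact is that a positive matrix with chordal pattern is a sum of positive matrices supported on cliques~\cite{AHMR}. We replace its inductive proof by a construction carried out at all points of the tree simultaneously, which is therefore equivariant. That nothing is lost in the process follows from the finiteness of the group von Neumann algebra; this use of finiteness is modeled on Arveson's factorization theorem~\cite{A}.

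One would like to know that every positive definite function on every chordal subset of every group can be extended. We neither prove nor disprove this; Remark~\ref{re:open} says what is missing.

The paper is organized as follows. Section~\ref{se:prelim} fixes the terminology and gives criteria for temperedness. Section~\ref{se:trees} contains the decomposition on which everything rests, and the extension theorem is deduced from it in Section~\ref{se:main}. In Section~\ref{se:temp} we ask when the extension can itself be tempered, and answer this for actions on the line and for balls. Section~\ref{se:fact} records the consequence for noncommutative polynomials.

\section{Preliminaries}\label{se:prelim}

\subsection{Graphs and trees}

Throughout, $G$ is a countable group with unit $e$, and $\Sigma\subset G$ satisfies $e\in\Sigma=\Sigma^{-1}$. In the \emph{Cayley graph} of $\Sigma$, distinct elements $s,t\in G$ are adjacent if $s^{-1}t\in\Sigma$. Thus a set $C\subset G$, possibly infinite, is a \emph{clique} if $C^{-1}C\subset\Sigma$. A graph is \emph{chordal} if it has no induced cycle of length at least~4. We write $\FT$ for the free group on generators $a_1,\dots,a_m$, $|s|$ for the length of a word, and $S_n=\{s\in\FT:|s|\le n\}$.

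A \emph{real tree} is a metric space $T$ in which any two points $p,q$ are joined by a unique arc $[p,q]$, this arc being isometric to an interval. A \emph{subtree} is a nonempty subset that contains the arc between any two of its points. It is called \emph{finite} if it is a union of finitely many (possibly degenerate) arcs. A finite subtree is the smallest subtree containing its end points; a single point is regarded as its own end point.

The components of $T\setminus\{p\}$ are the \emph{directions} at $p$. A direction and its complement are both subtrees, and a subtree that avoids $p$ lies in a single direction at $p$. If $p\ne p'$, $H$ is the direction at $p$ containing $p'$, and $H'$ is the direction at $p'$ containing $p$, then
\begin{equation}\label{eq:cover}
H\cup H'=T.
\end{equation}

We call $\Sigma$ \emph{arboreal} if $\Sigma=\{s:sZ\cap Z\ne\emptyset\}$ for some action of $G$ by homeomorphisms on a real tree and some subtree $Z$. Its Cayley graph is then an intersection graph of subtrees, hence chordal~\cite{Ga}. For instance, $S_n$ is arboreal: take for $Z$ the closed ball of radius $n/2$ around $e$ in the Cayley tree of $\FT$. If $I$ is a nonempty convex subset of a left ordered group $G$, then $II^{-1}$ is arboreal, since $G$ can be identified, as an ordered $G$-set, with an orbit of an action on $\bbR$ by increasing homeomorphisms~\cite{Gh}.

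\subsection{Tempered functions}

Let $\HH$ be a Hilbert space. A function $\phi:\Sigma\to\LL(\HH)$ is \emph{positive definite} if
\[
A(\phi;C)=[\phi(s^{-1}t)]_{s,t\in C}\ge0
\]
for every finite clique $C$. Then $\|\phi(s)\|\le\|\phi(e)\|$ for all $s\in\Sigma$. We denote by $\1$ the function equal to $I$ at $e$ and to $0$ elsewhere.

If $\dim\HH<\infty$, a positive definite function on $\Sigma$ is called \emph{tempered} if it is a pointwise limit of finitely supported positive definite functions on $\Sigma$. For general $\HH$ we require this of every compression of $\phi$ to a finite dimensional subspace. When $\Sigma=G$ this is the usual notion of weak containment in the regular representation. Note that the approximating functions are only asked to be positive definite on $\Sigma$; no extendability is assumed.

\begin{lemma}\label{le:compact}
If $\dim\HH<\infty$, the functions on $\Sigma$ that have a positive definite extension to $G$ form a closed set for pointwise convergence. For general $\HH$, a function has such an extension if all its finite dimensional compressions do. The same statements hold for tempered extensions.
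\end{lemma}

\begin{proof}
In each case the extensions in question are uniformly bounded. They therefore have a cluster point for pointwise convergence in the weak operator topology, and such limits preserve both positive definiteness and temperedness.
\end{proof}

\begin{lemma}\label{le:tempered}
A positive definite function $\phi:\Sigma\to\LL(\HH)$ is tempered in each of the following cases.
\begin{enumerate}
\item[(a)] $\<\phi(\cdot)h,k\>\in\ell^1(\Sigma)$ for all $h,k\in\HH$.
\item[(b)] $G$ is amenable.
\item[(c)] $G=\FT$ and $\sum_{s\in\Sigma}\rho^{|s|}|\<\phi(s)h,k\>|^2<\infty$ for all $h,k\in\HH$ and $0<\rho<1$.
\item[(d)] $G=\FT$ and the largest cardinality of a clique contained in $S_n$ grows subexponentially with $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $\dim\HH<\infty$. In case (a), replace $\phi$ by $0$ outside a large finite symmetric set $E\ni e$, and add $\big(\sum_{s\notin E}\|\phi(s)\|\big)\1$. In case (b), multiply $\phi$ by finitely supported scalar positive definite functions on $G$ that tend to $1$.

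For the other cases we use two results of Haagerup~\cite{Ha}: the function $\rho^{|s|}$ is positive definite on $\FT$ for $0<\rho<1$, and $\|[u(s^{-1}t)]_{s,t\in\FT}\|\le(n+1)\|u\|_2$ for every scalar function $u$ supported on words of length $n$. Let $\phi_n$ be equal to $\phi$ on words of length $n$ and to $0$ elsewhere, and let $\nu_n$ be the supremum of $\|A(\phi_n;C)\|$ over all finite cliques. Then $\limsup\nu_n^{1/n}\le1$. In case (c) this follows from Haagerup's inequality applied to each matrix entry, and in case (d) from counting the nonzero blocks in a row or column. The functions
\[
\sum_{n\le r}\rho^n\phi_n+\Big(\sum_{n>r}\rho^n\nu_n\Big)\1
\]
are finitely supported and positive definite on $\Sigma$. It remains to let $r\to\infty$, and then $\rho\to1$.
\end{proof}

By H\"older's inequality, (c) holds if the coefficients of $\phi$ belong to $\ell^p(\Sigma)$ for all $p>2$.

\subsection{Equivariant operators}

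An operator between the $\ell^2$ spaces of two $G$-sets is \emph{equivariant} if it intertwines the actions of $G$. The next lemma expresses the well known finiteness of the group von Neumann algebra.

\begin{lemma}\label{le:finite}
Suppose $G$ acts freely on $I$ and on $Y$, with the same finite number of orbits. Then every equivariant isometry $U:\ell^2(I)\to\ell^2(Y)$ is unitary.
\end{lemma}

\begin{proof}
Let $I_0$ and $Y_0$ be sets of representatives for the orbits. Both $\sum_{y\in Y_0}\|U^*\delta_y\|^2$ and $\sum_{i\in I_0}\|U\delta_i\|^2$ are equal to the sum of $|U(y,i)|^2$ over the orbits of $G$ in $Y\times I$. The second sum is $|I_0|=|Y_0|$. Hence $\|U^*\delta_y\|=1$ for all $y$, which means that $\delta_y$ is in the range of~$U$.
\end{proof}

\section{Trees and groups}\label{se:trees}

In this section $G$ acts by homeomorphisms on a real tree $T$, and freely, with finitely many orbits, on two sets $X$ and $Y$. We are given a bounded equivariant operator $R:\ell^2(X)\to\ell^2(Y)$. Each $y\in Y$ has a \emph{location} $\ell(y)\in T$, and to each $x\in X$ correspond two finite subtrees $Z_x\subset W_x$. These data are equivariant, and we make three assumptions.

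\begin{enumerate}
\item[(A1)] If $Z_x\cap Z_{x'}=\emptyset$, then $R\delta_x\perp R\delta_{x'}$.
\item[(A2)] If $R(y,x)\ne0$, then $\ell(y)\in W_x$.
\item[(A3)] There is $0<\eps\le1$ with the following property. To each $x\in X$ and each end point $q$ of $W_x$ there corresponds, equivariantly, an element $y(x,q)\in Y$ located at $q$, such that $(Ru)(y(x,q))=\eps u(x)$ for all $u\in\ell^2(X)$.
\end{enumerate}

Thus $R^*R$ respects the small subtrees $Z_x$, whereas the rows of $R$ only respect the large ones $W_x$. We will show that an equivariant change of orthonormal basis corrects this.

\begin{proposition}\label{pr:basis}
Under the above assumptions, $\ell^2(Y)$ has an orthonormal basis, permuted freely and with finitely many orbits by $G$, such that for each of its elements $v$ there is $p\in T$ for which $R^*v$ is supported in $\{x:p\in Z_x\}$.
\end{proposition}

We begin by attaching a subspace of $\ell^2(Y)$ to each point of the tree. For $H\subset T$, let $P_H$ be the projection onto the coordinates located in $H$. For $p\in T$ and a direction $H$ at $p$, put
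\[
X_H=\{x:Z_x\cap H=\emptyset,\ W_x\cap H\ne\emptyset\},\qquad N_p=\{x:p\in W_x\setminus Z_x\}.
\]
Let $I_p$ consist of the elements $y\in Y$ located at $p$, together with the pairs $(x,H)$, where $H$ is a direction at $p$ and $x\in X_H$. Define $J_p:\ell^2(I_p)\to\ell^2(Y)$ by
\[
J_p\delta_y=\delta_y,\qquad J_p\delta_{(x,H)}=P_HR\delta_x.
\]
If $x\in X_H$, then $W_x$ has an end point in $H$, since $T\setminus H$ is a subtree. So (A3) gives $\|P_HRu\|\ge\eps\|u\|$ for $u\in\ell^2(X_H)$. The projections $P_H$ and $P_{\{p\}}$ being mutually orthogonal, $J_p$ is bounded below by $\eps$, and $\|J_p\|\le\max(1,\|R\|)$. Denote its range by $\VV_p$, and define
\[
\BB_p=\{v\in\VV_p:(R^*v)(x)=0\text{ for all }x\in N_p\}.
\]
This is a closed subspace of $\ell^2(Y)$.

\begin{lemma}\label{le:support}
If $v\in\BB_p$ and $p\notin Z_x$, then $(R^*v)(x)=0$.
\end{lemma}

\begin{proof}
Only the case $p\notin W_x$ needs an argument. Then $W_x$ lies in a direction $H$ at $p$, and $R\delta_x=P_HR\delta_x$ by (A2). Write $P_Hv=P_HRu$ with $u\in\ell^2(X_H)$. Since $Z_x\subset H$, assumption (A1) yields $\<v,R\delta_x\>=\<Ru,R\delta_x\>=0$.
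\end{proof}

\begin{lemma}\label{le:orth}
If $p\ne p'$, then $\BB_p\perp\BB_{p'}$.
\end{lemma}

\begin{proof}
Let $H,H'$ be as in~\eqref{eq:cover}, and take $v\in\BB_p$, $v'\in\BB_{p'}$. There are $u\in\ell^2(X_H)$ and $u'\in\ell^2(X_{H'})$ such that
\[
P_H(v-Ru)=0,\qquad P_{H'}(v'-Ru')=0.
\]
The complements of $H$ and $H'$ are disjoint. Therefore $\<v-Ru,v'-Ru'\>=0$, and also $\<Ru,Ru'\>=0$ by (A1). If $x\in X_H$, then $p'\notin Z_x$; so $\<Ru,v'\>=0$ by Lemma~\ref{le:support}. In the same way $\<v,Ru'\>=0$. These four relations imply $\<v,v'\>=0$.
\end{proof}

We must now show that the spaces $\BB_p$ are large. Each is described by unknowns indexed by $I_p$ and equations indexed by $N_p$. To every $x\in N_p$ we assign an element of $I_p$, called its \emph{pivot}. If $p$ is an end point of $W_x$, the pivot is $y(x,p)$. Otherwise $W_x$ meets at least two directions at $p$, only one of which meets $Z_x$, and we take as pivot one of the pairs $(x,H)\in I_p$. The choices can be made equivariantly, because $G$ acts freely on $X$. Distinct elements of $N_p$ have distinct pivots. Let $I'_p$ be what is left of $I_p$ after the pivots are removed.

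\begin{lemma}\label{le:inject}
There are injective operators $\Theta_p:\ell^2(I'_p)\to\BB_p$, uniformly bounded and depending equivariantly on $p$.
\end{lemma}

\begin{proof}
For $u\in\ell^2(N_p)$ write $u=\sum_Hu^H$, where $H$ runs over the directions at $p$ and $u^H$ is the restriction of $u$ to $\{x:Z_x\subset H\}$. Put
\[
w=\sum_HP_HRu^H,\qquad Du=Ru-w.
\]
Then $\|D\|\le2\|R\|$, $P_{\{p\}}Du=P_{\{p\}}Ru$, and $P_HDu=P_HR(u-u^H)$. On the support of $u-u^H$ we have $Z_x\cap H=\emptyset$, and by (A2) only the elements of $X_H$ contribute to the last expression. Consequently $Du\in\VV_p$. The coordinate of $J_p^{-1}Du$ at $y$ is $(Ru)(y)$, and its coordinate at $(x,H)$ is $u(x)$. In particular,
\begin{equation}\label{eq:pivot}
\text{the coordinate of $J_p^{-1}Du$ at the pivot of $x$ is $u(x)$ or $\eps u(x)$.}
\end{equation}

Let $Lv$ denote the restriction of $R^*v$ to $N_p$. The vectors $Ru^H$ are mutually orthogonal by (A1), whence
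\begin{align*}
2\operatorname{Re}\<LDu,u\>&=2\operatorname{Re}\<Ru-w,Ru\>\ge\|Ru\|^2-\|w\|^2\\
&=\sum_H\|(I-P_H)Ru^H\|^2\ge\eps^2\|u\|^2.
\end{align*}
The last inequality comes from (A3): for $x\in N_p$ the subtree $W_x$ contains $p$, and so has an end point outside $H$. It follows that $LD$ is invertible on $\ell^2(N_p)$, and $\|(LD)^{-1}\|\le2\eps^{-2}$.

Let $\Theta_p$ be the restriction of $(I-D(LD)^{-1}L)J_p$ to $\ell^2(I'_p)$. Its range lies in $\VV_p\cap\ker L=\BB_p$, and its norm is bounded in terms of $\|R\|$ and $\eps$. If $\Theta_p\xi=0$, then $\xi=J_p^{-1}Du$ for some $u$. As $\xi$ vanishes at the pivots, \eqref{eq:pivot} gives $u=0$, and hence $\xi=0$. Equivariance is clear from the construction.
\end{proof}

\begin{lemma}\label{le:count}
The disjoint union $I'$ of the sets $I'_p$, $p\in T$, is a free $G$-set with the same number of orbits as $Y$.
\end{lemma}

\begin{proof}
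Freeness is inherited from $X$ and $Y$. The set $I'$ is obtained from $Y$ by adding, for each $x\in X$, the pairs $(x,H)$, and removing the pivots of $x$. We show that for fixed $x$ finitely many elements are gained and equally many are lost. This suffices, since $X$ is a free $G$-set with finitely many orbits.

Points $p\notin W_x$ contribute nothing. Give $W_x$ the structure of a finite simplicial tree in which $Z_x$ is a subcomplex, and orient the edges not in $Z_x$ away from $Z_x$. At an interior point of an edge of $Z_x$ nothing is added or removed. At an interior point of an oriented edge one pair is added, and the same pair is removed. At a vertex we add one pair for each oriented edge that starts there, and we remove one pivot if the vertex is not in $Z_x$. But the oriented edges are in one-to-one correspondence, by their terminal points, with the vertices not in~$Z_x$.
\end{proof}

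\begin{proof}[Proof of Proposition~\ref{pr:basis}]
Let $U_p:\ell^2(I'_p)\to\BB_p$ be the isometry in the polar decomposition of $\Theta_p$. By Lemma~\ref{le:orth} these combine into an equivariant isometry $U:\ell^2(I')\to\ell^2(Y)$, which is unitary by Lemmas~\ref{le:count} and~\ref{le:finite}. The vectors $U\delta_i$, $i\in I'$, form an orthonormal basis, and Lemma~\ref{le:support} gives the assertion about supports.
\end{proof}

\section{Positive definite functions}\label{se:main}

Fix $d\ge1$, and regard the elements of $\bbC^d$ as columns. To $\xi\in\ell^2(G;\bbC^d)$ we associate the function $[\xi]:G\to\LL(\bbC^d)$ given by
\[
[\xi](s)=\sum_{g\in G}\xi(g)\xi(gs)^*.
\]
We write $\hat f=[f(s^{-1}t)]_{s,t\in G}$ for the matrix of a function $f$. The matrix of $[\xi]$ is the sum of the rank one matrices $(g\xi)(g\xi)^*$ over all left translates $g\xi$ of $\xi$; in particular $[\xi]$ is positive definite. Let $\CC$ be the cone of finite sums $\sum_j[\xi_j]$ in which every $\xi_j$ is finitely supported.

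\begin{lemma}\label{le:squares}
Suppose $\Sigma$ is arboreal, $f\in\CC$ is supported in $\Sigma$, and $0<\eta\le1$. Then
\[
f+\eta\1=[k_1]+\dots+[k_N],
\]
where each $k_j\in\ell^2(G;\bbC^d)$ is supported on a clique.
\end{lemma}

\begin{proof}
Let $Z\subset T$ define $\Sigma$. For each $s$ in the support of $f$ choose a point $p_s\in sZ\cap Z$, and let $Z_0\subset Z$ be a finite subtree containing all the points $p_s$ and $s^{-1}p_s$. Then $f(s^{-1}t)=0$ whenever $sZ_0\cap tZ_0=\emptyset$.

Write $f=\sum_{j=1}^r[\xi_j]$ with $\xi_j$ finitely supported. Put $X=G\times\{1,\dots,d\}$, so that $\ell^2(X)=\ell^2(G;\bbC^d)$, and $Y_1=G\times\{1,\dots,r\}$. The formula $(R_1u)(g,j)=\<u,g\xi_j\>$ defines a bounded equivariant operator $R_1:\ell^2(X)\to\ell^2(Y_1)$, and $R_1^*R_1=\hat f$.

Fix $o\in T$, and locate $(g,j)\in Y_1$ at $go$. Let $W$ be a finite subtree containing $Z_0$ and the points $t^{-1}o$, where $t$ runs over the supports of the $\xi_j$. For $x=(s,i)\in X$ set $Z_x=sZ_0$ and $W_x=sW$. Then $R_1$ satisfies (A1) and (A2). To obtain (A3), let $\nu$ be the number of end points of $W$, and $\eps=(\eta/\nu)^{1/2}$. Enlarge $Y_1$ to a set $Y$ by adding a new element $y(x,q)$, located at $q$, for each $x\in X$ and each end point $q$ of $W_x$. Enlarge $R_1$ to $R$ by putting $(Ru)(y(x,q))=\eps u(x)$. Then $R^*R=\hat f+\eta I$, and all three assumptions hold.

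Let $v_1,\dots,v_N$ represent the orbits of the basis given by Proposition~\ref{pr:basis}, and put $k_j=R^*v_j$. Then $R^*R=\sum_j\sum_g(gk_j)(gk_j)^*$, which is the required identity. Each $k_j$ is supported on a set $\{s:p\in sZ_0\}$, and this is a clique.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\Sigma$ be an arboreal subset of a countable group $G$. Then every tempered positive definite function $\phi:\Sigma\to\LL(\HH)$ has a positive definite extension $\Phi:G\to\LL(\HH)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:compact} we may assume that $\HH=\bbC^d$ and that $\phi$ is finitely supported. Set $\phi=0$ outside $\Sigma$. For two functions $\psi,f:G\to\LL(\bbC^d)$, one of them finitely supported, define
\[
(\psi,f)=\sum_{s\in G}\tr\big(\psi(s)f(s^{-1})\big).
\]
If $\psi$ or $\xi$ is finitely supported, then
\begin{equation}\label{eq:pairing}
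(\psi,[\xi])=\sum_{s,t\in G}\xi(s)^*\psi(s^{-1}t)\xi(t),
\end{equation}
the sum being absolutely convergent. In particular $(\phi,[k])\ge0$ when $k\in\ell^2(G;\bbC^d)$ is supported on a clique. Applying Lemma~\ref{le:squares} and letting $\eta\to0$, we find that $(\phi,f)\ge0$ for every $f\in\CC$ supported in $\Sigma$.

Consider the real vector space of finitely supported functions $f$ with $f(s^{-1})=f(s)^*$. Each of its elements is a finite sum of functions
\[
hk^*\delta_s+kh^*\delta_{s^{-1}}=[h\delta_e+k\delta_s]-(hh^*+kk^*)\delta_e,\qquad h,k\in\bbC^d.
\]
Hence $f+c\1\in\CC$ for large $c$; that is, $\1$ is an order unit for $\CC$. By the extension theorem of M.~Riesz, the functional $(\phi,\cdot)$ can be extended from the functions supported in $\Sigma$ to the whole space so as to be nonnegative on $\CC$. After complexification the extension has the form $(\Phi,\cdot)$, for a function $\Phi$ that coincides with $\phi$ on $\Sigma$. By~\eqref{eq:pairing}, $\Phi$ is positive definite.
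\end{proof}

Together with Lemma~\ref{le:tempered}, this gives the following.

\begin{corollary}\label{co:free}
Let $\Sigma\subset\FT$ be arboreal, and let $\phi:\Sigma\to\LL(\HH)$ be positive definite. If the coefficients of $\phi$ are in $\ell^p(\Sigma)$ for every $p>2$, then $\phi$ has a positive definite extension to $\FT$. If the cliques of $\Sigma$ have subexponential growth, in the sense of Lemma~\ref{le:tempered}(d), then no condition on $\phi$ is needed.
\end{corollary}

The case $\Sigma=S_n$ is the extension theorem of~\cite{BT1}, which has not been used in the proof.

\begin{remark}\label{re:open}
Two hypotheses separate Theorem~\ref{th:main} from the statement that extension is possible from every chordal set. The first is temperedness. It is needed in our proof because the $k_j$ of Lemma~\ref{le:squares} are only known to be square summable. The second is that the Cayley graph must be represented by subtrees in an equivariant way. For connected locally finite graphs this follows from chordality, but for general graphs it does not~\cite{JK}. We do not know whether either hypothesis can be dropped.
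\end{remark}

\section{Tempered extensions}\label{se:temp}

A tempered function need not have a tempered extension: for $m\ge2$, the constant function $1$ on $S_1$ is an example. We show that this cannot happen for actions on the line, and then determine exactly when it happens for balls.

\subsection{Elimination orders}

An \emph{elimination order} for $\Sigma$ is a total order on $G$ in which, for each $x$, the neighbors of $x$ that are larger than $x$ form a clique. These orders form a compact subset $\OO(\Sigma)$ of $\{0,1\}^{G\times G}$, on which $G$ acts by left translations. The proof below adapts Arveson's factorization argument~\cite{A} to random orders.

\begin{theorem}\label{th:order}
Suppose that $\OO(\Sigma)$ carries an invariant probability measure. Then a positive definite function on $\Sigma$ has a tempered extension to $G$ if and only if it is tempered.
\end{theorem}

\begin{proof}
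Necessity is obvious. For the converse we may assume that $\HH=\bbC^d$ and that $\phi$ is finitely supported; we extend it by $0$. Let $f$ be finitely supported in $\Sigma$, with $\hat f\ge0$ on $\ell^2(G;\bbC^d)$. We claim that $(\phi,f)\ge0$. Adding a small multiple of $\1$ to $f$, we may suppose that $R=\hat f^{1/2}$ is invertible.

Given an elimination order and $x\in G$, let $Q_x$ be the projection onto
\[
R\,\ell^2(\{y\le x\};\bbC^d)\ominus R\,\ell^2(\{y<x\};\bbC^d).
\]
These projections have rank $d$, are mutually orthogonal, and depend measurably and equivariantly on the order. Let $\iota_x$ embed $\bbC^d$ as the coordinate $x$, and let $\bbE$ denote integration over $\OO(\Sigma)$. For bounded equivariant operators $B,B'$, invariance of the measure gives
\begin{equation}\label{eq:transport}
\bbE\sum_x\tr(\iota_e^*BQ_xB'\iota_e)=\bbE\sum_x\tr(\iota_{x^{-1}}^*BQ_eB'\iota_{x^{-1}})=\bbE\tr(BQ_eB').
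\end{equation}
With $B=B'=I$, this shows that the diagonal block at $e$ of the projection $I-\sum_xQ_x$ vanishes almost surely. By invariance so do all its diagonal blocks, and hence $\sum_xQ_x=I$. With $B=\hat\phi R$ and $B'=R$, formula~\eqref{eq:transport} now becomes
\begin{equation}\label{eq:trace}
(\phi,f)=\bbE\tr(\hat\phi\,RQ_eR).
\end{equation}

A vector in the range of $RQ_eR$ has the form $\hat fu$, where $u$ is supported in $\{y\le e\}$ and $\hat fu$ vanishes on $\{y<e\}$. Let $D$ be the component of $e$ in the graph induced on $\{y\le e\}$, and let $u'$ be the part of $u$ outside $D$. Then $\<\hat fu',u'\>=\<\hat fu,u'\>=0$, so $u'=0$. Therefore, if $z>e$ and $(\hat fu)(z)\ne0$, there is a path from $e$ to $z$ whose inner vertices are smaller than $e$. A shortest such path has no inner vertex, since the two neighbors on the path of the smallest one would be adjacent. Thus the positive operator $RQ_eR$ is supported on the clique formed by $e$ and its larger neighbors, and the claim follows from~\eqref{eq:trace}.

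Suppose now that $\phi$ is not a pointwise limit on $\Sigma$ of elements of $\CC$. By the Hahn--Banach theorem there is a function $f$, finitely supported in $\Sigma$ and with $f(s^{-1})=f(s)^*$, such that $(f,\phi)<0$ while $(f,\cdot)\ge0$ on $\CC$. Then $\hat f\ge0$ by~\eqref{eq:pairing}, contrary to the claim. Lemma~\ref{le:compact} finishes the proof.
\end{proof}

\begin{corollary}\label{co:line}
Let $G$ act on $\bbR$ by increasing homeomorphisms, let $Z$ be an interval, and let $\Sigma=\{s:sZ\cap Z\ne\emptyset\}$. Then the tempered positive definite functions on $\Sigma$ are exactly the restrictions of tempered positive definite functions on $G$.
\end{corollary}

\begin{proof}
Let $Z^-=\bigcup_{p\in Z}(-\infty,p]$. The sets $sZ^-$ are totally ordered by inclusion. Order $G$ accordingly, breaking ties by independent labels uniformly distributed in $[0,1]$. The law of this order is invariant. If $x<y$ and $p\in xZ\cap yZ$, then $yZ$ contains all points of $xZ$ to the right of $p$. Hence we have an elimination order.
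\end{proof}

Theorem~\ref{th:order} also contains the main result of~\cite{BT2} for countable groups. Indeed, finite chordal graphs have elimination orders~\cite{FG}, so by compactness $\OO(\Sigma)$ is nonempty whenever the Cayley graph is chordal. If $G$ is amenable, an invariant measure exists and Lemma~\ref{le:tempered}(b) applies.

\subsection{Words of bounded length}

Here $a$ runs over the $2m$ letters $a_i^{\pm1}$. Let $n\ge1$ and $k=\lfloor n/2\rfloor$. Put $B_a=S_k\cap aS_k$ if $n$ is even, and $B_a=S_k\cup aS_k$ if $n$ is odd; thus $B_a=aB_{a^{-1}}$. For $n=1$ the criterion below is a dual counterpart of Lehner's norm formula~\cite{Le}, and the splitting of the generators in its proof is that of~\cite{HP}.

\begin{theorem}\label{th:ball}
A function $\phi:S_n\to\LL(\HH)$ has a tempered positive definite extension to $\FT$ if and only if there are positive block matrices $M_a$, indexed by $S_k\cup B_a$, such that
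\begin{align}
\sum_aM_a(s,t)&=\phi(s^{-1}t),&&s,t\in S_k,\label{eq:lmi1}\\
M_a(s,t)+M_{a^{-1}}(a^{-1}s,a^{-1}t)&=\phi(s^{-1}t),&&s,t\in B_a.\label{eq:lmi2}
\end{align}
\end{theorem}

\begin{proof}
Any solution satisfies $0\le M_a\le A(\phi;S_k\cup B_a)$. By compactness, it is thus enough to prove necessity when $\dim\HH<\infty$ and $\phi$ has a finitely supported positive definite extension $\Phi$. Then $\Phi(s)=V^*\lambda(s)V$, where $\lambda$ is the left regular representation on $\ell^2(\FT;\HH)$ and $V=\hat\Phi^{1/2}\iota_e$. Fix an infinite reduced word $\zeta$, and let $E_a$ be the projection onto the coordinates $g$ for which the reduced form of $g\zeta$ begins with $a$. We have $\sum_aE_a=I$ and $E_a+\lambda(a)E_{a^{-1}}\lambda(a)^*=I$. So we may take $M_a(s,t)=V^*\lambda(s)^*E_a\lambda(t)V$.

Conversely, write $M_a(s,t)=\omega_{a,s}^*\omega_{a,t}$ with $\omega_{a,s}:\HH\to\KK_a$. Add to each $\KK_a$ an orthogonal summand of one and the same, sufficiently large, infinite dimension. Let $\KK=\bigoplus_a\KK_a$, let $E_a$ now denote the projection onto $\KK_a$, and put $\omega_s=\sum_a\omega_{a,s}$ for $s\in S_k$. By~\eqref{eq:lmi1} and~\eqref{eq:lmi2}, the rule
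\[
V_a(I-E_{a^{-1}})\omega_t=\omega_{a,at},\qquad t\in S_k\cap B_{a^{-1}},
\]
preserves inner products. Extend $V_a$ to a partial isometry with initial space $\KK\ominus\KK_{a^{-1}}$ and final space $\KK_a$. The operators $\pi(a)=V_a+V_{a^{-1}}^*$ are unitary and satisfy $\pi(a)^*=\pi(a^{-1})$, so they define a representation of $\FT$.

If $t,at\in S_k$, then $V_a\omega_t=E_a\omega_{at}$ and $V_{a^{-1}}^*\omega_t=(I-E_a)\omega_{at}$. Hence $\pi(s)\omega_e=\omega_s$ for $s\in S_k$, and by~\eqref{eq:lmi1} the function $\Phi(s)=\omega_e^*\pi(s)\omega_e$ agrees with $\phi$ on $S_{2k}$. If $n$ is odd, we also have
\[
\omega_s^*\pi(a)\omega_t=M_a(s,at)+M_{a^{-1}}(a^{-1}s,t)=\phi(s^{-1}at),\qquad s,t\in S_k.
\]
Thus $\Phi$ extends $\phi$.

For a reduced word $u$, let $V_u$ be the product of the $V_a$ along its letters. The ranges of the $V_a$ are orthogonal. Therefore $\sum_{|u|=i}V_uV_u^*\le I$ for each $i$, and $\pi(s)=\sum V_uV_v^*$, the sum being over the $|s|+1$ ways of writing $s=uv^{-1}$ without cancellation. It follows that
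\[
\sum_{|s|=j}|\<\pi(s)\xi,\xi'\>|^2\le(j+1)^2\|\xi\|^2\|\xi'\|^2,
\]
and $\Phi$ is tempered by Lemma~\ref{le:tempered}(c).
\end{proof}

\section{Noncommutative factorization}\label{se:fact}

A finitely supported function $f:G\to\LL(\bbC^d)$ may be viewed as a polynomial $\sum_sf(s)s$ with matrix coefficients. We call it \emph{positive} if $\sum_sf(s)\otimes\pi(s)\ge0$ for every unitary representation $\pi$ of $G$. In this language $[\xi]=q^*q$, where $q=\sum_s\xi(s)^*s$, so that $\CC$ is the cone of sums of hermitian squares.

\begin{theorem}\label{th:fact}
Let $\Sigma\subset G$ be arboreal, let $f$ be a positive polynomial supported in $\Sigma$, and let $\eta>0$. Then
\[
f+\eta\1=q_1^*q_1+\dots+q_N^*q_N,
\]
where each $q_j$ is a series with square summable $1\times d$ coefficients, supported on a clique.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{le:squares}, it is enough to recall the standard fact (see~\cite{O}) that $f+\eta'\1\in\CC$ for every $\eta'>0$. Suppose this fails. Since $\1$ is an order unit, some hermitian linear functional is nonnegative on $\CC$, equal to $1$ at $\1$, and nonpositive at $f+\eta'\1$. It is then negative at $f$. The GNS construction for this functional gives a representation in which $f$ is not positive, a contradiction.
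\end{proof}

For $\Sigma=S_{2n}$ every clique can be translated into $S_n$, so the $q_j$ can be taken to be polynomials of degree at most $n$; apart from the term $\eta\1$, this is the factorization known from~\cite{BT1,O}. When the cliques are infinite, it is the possibility of replacing these series by polynomials that would remove the word ``tempered'' from Theorem~\ref{th:main}.

\begin{thebibliography}{xx}

\bibitem{AHMR} \emph{J. Agler, J.W. Helton, S. McCullough, L. Rodman}, Positive semidefinite matrices with a given sparsity pattern. Linear Algebra Appl. {\bf 107} (1988), 101--149.

\bibitem{A} \emph{W.B. Arveson}, Analyticity in operator algebras. Amer. J. Math. {\bf 89} (1967), 578--642.

\bibitem{B} \emph{M. Bakonyi}, The extension of positive definite operator-valued functions defined on a symmetric interval of an ordered group. Proc. Amer. Math. Soc. {\bf 130} (2002), 1401--1406.

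\bibitem{BT1} \emph{M. Bakonyi, D. Timotin}, Extensions of positive definite functions on free groups. J. Funct. Anal. {\bf 246} (2007), 31--49.

\bibitem{BT2} \emph{M. Bakonyi, D. Timotin}, Extensions of positive definite functions on amenable groups. Canad. Math. Bull. {\bf 54} (2011), 3--11.

\bibitem{FG} \emph{D.R. Fulkerson, O.A. Gross}, Incidence matrices and interval graphs. Pacific J. Math. {\bf 15} (1965), 835--855.

\bibitem{Ga} \emph{F. Gavril}, The intersection graphs of subtrees in trees are exactly the chordal graphs. J. Combin. Theory Ser. B {\bf 16} (1974), 47--56.

\bibitem{Gh} \emph{\'E. Ghys}, Groups acting on the circle. Enseign. Math. (2) {\bf 47} (2001), 329--407.

\bibitem{Ha} \emph{U. Haagerup}, An example of a nonnuclear $C^*$-algebra, which has the metric approximation property. Invent. Math. {\bf 50} (1978/79), 279--293.

\bibitem{HP} \emph{U. Haagerup, G. Pisier}, Bounded linear operators between $C^*$-algebras. Duke Math. J. {\bf 71} (1993), 889--925.

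\bibitem{JK} \emph{R.W. Jacobs, P. Knappe}, Canonical tree-decompositions of chordal graphs. arXiv:2512.18480.

\bibitem{JKLM} \emph{A. Jindal, I. Klep, J. Levenson, S. McCullough}, Fej\'er--Riesz factorization for free products. arXiv:2611.08554.

\bibitem{KLTS} \emph{E.T.A. Kakariadis, M. Leimbach, I.G. Todorov, W.D. van Suijlekom}, Operator systems and positive extensions over discrete groups. arXiv:2603.29958.

\bibitem{K} \emph{M.G. Krein}, Sur le probl\`eme du prolongement des fonctions hermitiennes positives et continues. Dokl. Akad. Nauk SSSR {\bf 26} (1940), 17--22.

\bibitem{Le} \emph{F. Lehner}, Computing norms of free operators with matrix coefficients. Amer. J. Math. {\bf 121} (1999), 453--486.

\bibitem{LLT} \emph{R.H. Levene, Y.-F. Lin, I.G. Todorov}, Positive extensions of Schur multipliers. arXiv:1511.07049.

\bibitem{O} \emph{N. Ozawa}, About the Connes embedding conjecture: algebraic approaches. Jpn. J. Math. {\bf 8} (2013), 147--183.

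\bibitem{Ru} \emph{W. Rudin}, The extension problem for positive-definite functions. Illinois J. Math. {\bf 7} (1963), 532--539.

\end{thebibliography}
\end{document}
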